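\documentclass[prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{Approximating the Vacua of Interacting Relativistic Field Theories\\ with Continuous Tensor Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that continuous projected entangled pair states (cPEPS) approximate the vacua of interacting relativistic field theories in $1+1$ dimensions. For every $P(\phi)_2$ theory, at any coupling, we construct a cPEPS whose potential is a polynomial of the same degree as the interaction. Neither the state nor the theory carries a cutoff. The state matches the vacuum on all momenta below $\Lambda$, with any prescribed fidelity per unit length, using $D=(1+o(1))\ln^2(\Lambda/m)/4\pi^2$ virtual fields. On a finite ring, a total fidelity $1-\epsilon$ is reached at an additional cost that is independent of $\Lambda$ and polynomial in the length, the inverse gap and $1/\epsilon$. The coefficient $1/4\pi^2$ does not depend on the interaction, and it is optimal among real cPEPS whose non-Gaussian part has bounded strength.
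\end{abstract}

\maketitle

\section{Introduction}

Tensor network states describe many-body ground states through contractions of local tensors, and in this way they build in locality, symmetry and the area law \cite{review}. On the lattice their use is supported by approximation theorems, which bound the bond dimension needed for a given accuracy \cite{VC06,Hastings}. For relativistic quantum fields, one would like to have both the states and such theorems directly in the continuum.

The states are by now available. Continuous matrix product states \cite{VC10} were extended to higher dimensions in \cite{Jennings,TC}, where the virtual legs become fields, and Gaussian members of this family were used variationally in \cite{KET}. In one dimension, a relativistic variant obtains the correct short-distance behavior from a nonlocal operator basis \cite{Tilloy}. Shachar and Zohar \cite{SZ} gave a local, field-theoretic formulation, the cPEPS. They showed that a Gaussian cPEPS converges to the free vacuum as the number $D$ of virtual fields grows, and they isolated a cutoff-independent term in the fidelity per site.

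Rigobello and Zohar \cite{RZ} then used Zolotarev's approximant to make $D$ logarithmic in the cutoff at fixed accuracy. They also showed that Trotterized imaginary-time evolution has the form of a cPEPS, and analyzed it for free theories. For interacting fields, Zou \cite{Zou} has recently reported high fidelities in a Monte Carlo study of a regulated $\phi^4$ theory in $2+1$ dimensions. To our knowledge, no bound on $D$ has been proved for an interacting relativistic vacuum.

In this work we prove such a bound for all scalar theories with a stable polynomial interaction in $1+1$ dimensions, the $P(\phi)_2$ models. No expansion in the coupling is used. We compare the cPEPS and the vacuum through their reduced states on momenta $|k|\le\Lambda$, so $\Lambda$ is only the resolution of the comparison and neither state is regularized. The cost then splits into two parts. The interaction needs a number of virtual fields that is independent of $\Lambda$. The short distances need $\ln^2\Lambda/4\pi^2$ further fields to leading order, whatever the interaction is.

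In section II we define the state, treat the free theory and state the main result. In section III we prove it, by realizing the virtual fields as filtered versions of the Euclidean field. In section IV we prove a matching lower bound. Longer computations and the standard estimates that we use are collected in the appendices.

We set $\hbar$, the speed of light and the mass $m$ of the free Hamiltonian to one. The letters $C,c$ denote positive constants that may change from line to line. They depend only on the polynomial $P$, or on the spatial dimension $d$ in statements about free fields.

\section{cPEPS}

A cPEPS of bond dimension $D$ for a real scalar field is a wave functional
\begin{equation}
\psi[\phi]=\int\mathcal{D}v_1\cdots\mathcal{D}v_D\,
\exp\int\dd^dx\,\mathcal{A}[\phi,\nabla\phi,v_\alpha,\nabla v_\alpha]
\end{equation}
with a local function $\mathcal{A}$ \cite{SZ}. We set $v_0=\phi$ and $v_{D+1}=0$, choose steps $h_0,\dots,h_D>0$, and take as the Gaussian part
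\begin{equation}\label{core}
\mathcal{A}_0=-\sum_{j=0}^{D}\left\{\frac{(v_{j+1}-v_j)^2}{2h_j}
+\frac{h_j}{2}\left[(\nabla u_j)^2+u_j^2\right]\right\},
\qquad u_j=\frac{v_j+v_{j+1}}{2}.
\end{equation}
This is minus the free Euclidean action, discretized in time by the midpoint rule. To include an interaction in $d=1$, we give the first $N\le D$ steps a common value $h$ and put
\begin{equation}\label{ansatz}
\mathcal{A}=\mathcal{A}_0-h\sum_{j=1}^{N-1}\wick{P(w_j)},
\qquad w_j=\frac{v_{j-1}+2v_j+v_{j+1}}{4}.
\end{equation}
The colons denote Wick ordering with a finite variance $\sigma$, which is fixed in (\ref{sigma}). Thus $\mathcal{A}$ is an ordinary polynomial with $O(D)$ terms. It is invariant under translations and reflections, and also under a change of sign of all fields when $P$ is even.

The path integral has the following precise meaning. The \emph{core} $\mathcal{A}_0$ defines a Gaussian state $\exp(-\frac12\sum_k\omega_D\phi_k^2)$, together with a Gaussian law for the virtual fields given $\phi$. The cPEPS is this Gaussian state multiplied by the conditional expectation $G[\phi]$ of $\exp\int(\mathcal{A}-\mathcal{A}_0)$. On a ring the fields are continuous and $G$ is positive and bounded, so no regulator is needed. We call the Gaussian measure obtained by gluing two copies of the core along $\phi$ its \emph{norm network}.

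\subsection{Approximation of the Free Vacuum}

We expand all fields in real Fourier modes and write $\omega=\sqrt{k^2+1}$. For one mode and one step, completing a square gives
\begin{equation}\label{square}
\frac{(v'-v)^2}{2h}+\frac{h\omega^2(v+v')^2}{8}+\frac{\omega v'^2}{2}
=\frac{\omega v^2}{2}+\frac{\omega\,(v'-av)^2}{1-a^2},
\qquad a=\frac{2-h\omega}{2+h\omega}.
\end{equation}
Hence a step of any size maps the free vacuum exactly to itself. This property of the midpoint rule is known from the theory of absorbing boundary conditions \cite{DGH,GDV}.

More generally, let the kernel acting on $v'$ be $\omega+e'$. By (\ref{square}), integration over $v'$ leaves a kernel $\omega+e$ on $v$, where $a^2/e=1/e'+(1-a^2)/2\omega$. For kernels written as $\omega(1+B)/(1-B)$ this is the map $B\mapsto a^2B$. The condition $v_{D+1}=0$ corresponds to $B=1$. If $a_j$ is the value of $a$ for the step $h_j$, we therefore have
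\begin{equation}\label{R}
R:=\frac{\omega_D-\omega}{\omega_D+\omega}=\prod_{j=0}^{D}a_j^2 .
\end{equation}
The choice $h_j=2$ gives truncations of the continued fraction of \cite{SZ}.

For any real, isotropic, translation-invariant Gaussian cPEPS, $\omega_D$ is a ratio of polynomials in $k^2$ of degrees at most $D+1$ and $D$ \cite{SZ,RZ}. We define $R$ by the first equality in (\ref{R}). Each real mode then contributes a factor $(1-R^2)^{1/4}$ to the fidelity with the free vacuum. The following lemma, proved in appendix \ref{app:steps}, controls $R$ from both sides. It uses the method of Newman \cite{Newman}.

\medskip\noindent\textbf{Lemma.}
\emph{(a) For $Y\ge2$ and $\lambda\ge1$ there is a set of at most $dY^2/4\pi^2+C(Y+\lambda)(\lambda+\ln Y)$ steps such that $\prod_j a_j^2\le e^{-\lambda}\omega^{-d/2}$ for $1\le\omega\le e^Y$.}

\emph{(b) Let $\omega_1>0$ and $Y\ge1$. If a kernel of the above degrees satisfies $\int_{\omega_1}^{\omega_1e^Y}R^2\omega^{d-1}\dd\omega\le\omega_1^d$, then $D+1\ge dY^2/4\pi^2$.}
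\medskip

As a first use, consider the universal fidelity per site $\mathcal{F}$ of \cite{SZ}. There $\omega=|k|$ and $\ln\mathcal{F}=\frac14\int_{|k|\le1}\ln(1-R^2)\,\dd^dk/(2\pi)^d$. Its optimal value at large $D$ obeys
\begin{equation}\label{free}
c\,e^{-2\pi\sqrt{dD}}\le-\ln\mathcal{F}\le D^{C}e^{-2\pi\sqrt{dD}} .
\end{equation}
For the left inequality, apply (b) with $\omega_1^d=\int_0^1R^2\omega^{d-1}\dd\omega$ and $Y=-\ln\omega_1$; the case $Y<1$ is trivial. For the right one, rescale (a) with $\lambda=1$ to the interval $[e^{-Y},1]$, and add one step $2e^Y$. The extra step ensures $1-R^2\ge\omega e^Y$ below that interval. The result is $-\ln\mathcal{F}\le CYe^{-dY}$, and we may take $Y=2\pi\sqrt{D/d}-C\ln D$. Rates of this type are classical in rational approximation \cite{Newman,Vy,Stahl}. Our main concern is what happens when the field interacts.

\subsection{Approximation of the Interacting Vacuum}

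Let $P$ be a real polynomial of even degree $n\ge2$ with a positive leading coefficient and $P(0)=0$. On a ring of length $L\ge2$, consider
\begin{equation}
H=H_0+\int_0^L\dd x\,\wick{P(\phi(x))},
\end{equation}
where $H_0$ is the free Hamiltonian, and normal ordering refers to its vacuum $\Omega_0$ on the ring. This operator is defined without a cutoff. It has a unique, positive ground state $\Omega$, whose energy $E_0$ is an isolated eigenvalue \cite{Simon,GJ}. We write $\Omega_t=e^{-tH}\Omega_0$ and $\Omega_\infty=\Omega$.

Let $F$ denote the modulus of the overlap of two states after normalization. It cannot be used to compare $\psi$ with $\Omega$, because $\omega_D$ never grows like $|k|$. We use instead the fidelity \cite{Uhlmann}
\begin{equation}
F_\Lambda(\psi,\psi')=\mathrm{Tr}\left|\sqrt{\hat\rho}\sqrt{\hat\rho'}\right|
\end{equation}
of the normalized reduced states $\hat\rho,\hat\rho'$ of the oscillators with $|k|\le\Lambda$. It controls all bounded observables of these oscillators, involving fields and conjugate momenta alike. We shall use that fidelity cannot decrease under a partial trace or a measurement. In particular, $F_\Lambda$ is nonincreasing in $\Lambda$.

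\medskip\noindent\textbf{Theorem 1.}
\emph{For all $T\ge2$, $0<\epsilon\le1$ and $\Lambda\ge16$, one can choose $N$ and the steps in (\ref{ansatz}), independently of $L$, with}
\begin{equation}\label{Dbound}
D\le\frac{\ln^2\Lambda}{4\pi^2}+C\ln\Lambda\,\ln\ln\Lambda+C\,\frac{T^{2n+6}}{\epsilon^{4}},
\end{equation}
\emph{so that for every $L\ge2$ and every $T'\in[T,\infty]$,}
\begin{equation}\label{main}
F_\Lambda(\psi,\Omega_{T'})\ge e^{-\epsilon L}\,F(\Omega_T,\Omega_{T'}).
\end{equation}
\medskip

Up to an arbitrarily small loss per unit length, the cPEPS is thus as good as exact imaginary-time evolution for a time $T$. The length $L$ enters $\mathcal{A}$ only through $\sigma$.

\subsection{Quantum Fidelity and Universality}

To eliminate $T$ we use the spectral theorem in the form
\begin{equation}\label{Z}
\mathcal{Z}(t):=\langle\Omega_0|e^{-tH}|\Omega_0\rangle=z\,e^{-tE_0}e^{r(t)},
\qquad z=F(\Omega_0,\Omega)^2 .
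\end{equation}
The function $r$ is convex and decreases to zero. Appendix \ref{app:standard} shows that $r(0)=-\ln z\le CL$, a bound of the kind introduced in \cite{GRS72}. For $T'\ge T$ we have $r(T+T')\ge r(2T')$, and so
\begin{equation}\label{relax}
F(\Omega_T,\Omega_{T'})=e^{r(T+T')-\frac12r(2T)-\frac12r(2T')}
\ge e^{-\frac12[r(2T)-r(2T')]} .
\end{equation}

Consider first a fixed ring, and let $0<\gamma\le1$ be a lower bound on its gap. Then $r(t)\le e^{r(t)}-1\le e^{CL-\gamma t}$, so $r(2T)\le\epsilon$ for $T=C[L+\ln(1/\epsilon)]/\gamma$. Theorem 1, with $T'=\infty$ and accuracy $\epsilon/2L$, gives the following.

\medskip\noindent\textbf{Corollary 1.}
\emph{On every ring, the exact vacuum is approximated with $F_\Lambda(\psi,\Omega)\ge1-\epsilon$ by a cPEPS with}
\begin{equation}
D\le\frac{\ln^2\Lambda}{4\pi^2}+C\ln\Lambda\,\ln\ln\Lambda
+C\left(\frac{L+\ln(1/\epsilon)}{\gamma}\right)^{2n+6}\left(\frac{L}{\epsilon}\right)^4 .
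\end{equation}
\medskip

Next consider the thermodynamic limit. We reach the vacuum by sending first $L$ and then $T'$ to infinity. This order does produce the ground-state energy density, since by convexity the excess energy density of $\Omega_{T'}$ is $-r'(2T')/L\le C/T'$.

The functions $r/L$ are monotone and uniformly bounded. By Helly's selection theorem, every sequence $L\to\infty$ has a subsequence along which they converge pointwise to a bounded, nonincreasing function $\bar r$. Along such a subsequence, define the fidelity per unit length
\begin{equation}\label{perlength}
\mathcal{F}_\Lambda(\psi)=\liminf_{T'\to\infty}\,\liminf_{L\to\infty}\,F_\Lambda(\psi,\Omega_{T'})^{1/L}.
\end{equation}
By (\ref{main}) and (\ref{relax}), $-\ln\mathcal{F}_\Lambda\le\epsilon+\frac12[\bar r(2T)-\bar r(\infty)]$, where $\bar r(\infty)=\lim_{t\to\infty}\bar r(t)$. The bracket tends to zero as $T\to\infty$, with no assumption on the gap or the phase.

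\medskip\noindent\textbf{Corollary 2.}
\emph{For every $P$, every such subsequence and every $\epsilon>0$, there is a finite $D_\epsilon$ such that for all $\Lambda\ge16$ the value $\mathcal{F}_\Lambda(\psi)\ge e^{-\epsilon}$ is reached with}
\begin{equation}
D\le\frac{\ln^2\Lambda}{4\pi^2}+C\ln\Lambda\,\ln\ln\Lambda+D_\epsilon .
\end{equation}
\medskip

The leading term depends neither on the interaction nor on the accuracy, and section IV shows that it is optimal. There is no conflict with the single logarithm of \cite{RZ}. A fixed relative error in the kernel fixes the fidelity per mode, while a unit length contains of order $\Lambda$ modes.

\section{cPEPS From the Euclidean Field}

We now prove Theorem 1. It suffices to obtain (\ref{main}) with $C\epsilon$ in place of $\epsilon$. It also suffices to treat finite $T'$, because the normalized state $\Psi=\Omega_{T'}/\|\Omega_{T'}\|$ converges to $\Omega$ as $T'\to\infty$.

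Let $\Phi(x,\tau)$ be the free Euclidean field on the cylinder, with expectation $\E$ and norms $\|\cdot\|_p$. We write $\E_\phi$ for the expectation given $\Phi(\cdot,0)=\phi$, and $\Theta$ for the reflection $\tau\to-\tau$. Given $\phi$, the two half-cylinders are independent. We represent states as functions of $\phi$ relative to the free vacuum, so that $\Omega_0=1$. The Feynman--Kac formula then reads
\begin{equation}
\Omega_t=\E_\phi\,e^{-U_t},\qquad U_t=\int_0^t\dd\tau\int_0^L\dd x\,\wick{P(\Phi)} .
\end{equation}
Appendix \ref{app:standard} provides the bounds
\begin{equation}\label{apriori}
\|e^{-U_T}\|_4\le e^{CTL},\qquad\|\Psi\|_4\le e^{CL},\qquad\langle\Psi|\Omega_T\rangle\ge e^{-CL}.
\end{equation}

\subsection{Virtual Fields as Filters}

Let $h=T/(N-1)\le1/3$. If $g(\xi)$ is the Fourier transform of a finite signed measure in $\tau$, let $\Phi[g](x)$ be the integral of $\Phi(x,\cdot)$ against that measure. For a single spatial mode, the covariance of $\Phi[g]$ and $\Phi[g']$ is $\int\frac{\dd\xi}{2\pi}\,g\bar g'/(\xi^2+\omega^2)$. We use the function
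\begin{equation}
e^{i\theta(\xi)}=\frac{2+ih\xi}{2-ih\xi},\qquad\theta(\xi)=2\arctan\frac{h\xi}{2}.
\end{equation}
It is the transform of $\frac4he^{-2\tau/h}\dd\tau-\delta_0$ on $\tau\ge0$. Therefore the fields
\begin{equation}\label{filters}
v_j=\Phi[e^{ij\theta}],\qquad w_j=\Phi\left[e^{ij\theta}\cos^2(\theta/2)\right]
\end{equation}
depend only on the upper half-cylinder, for $j\ge0$ and $j\ge1$ respectively. They are local in $x$, they are related as in (\ref{ansatz}), and $v_0=\phi$.

The residue at $\xi=i\omega$ gives $\E\,v_iv_j=a^{|i-j|}/2\omega$ for each mode. This is the stationary Markov chain whose transition weight is given by the last term in (\ref{square}). Consequently, given $\phi$, the fields $v_1,\dots,v_N$ are distributed exactly as in a network of $N$ midpoint steps that ends in the true free vacuum. We call this network the \emph{ideal chain}.

We now fix the Wick constant to be
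\begin{equation}\label{sigma}
\sigma=\E\,w_j(x)^2\le C\int\frac{\dd\xi}{\sqrt{1+\xi^2}\,(1+h^2\xi^2/4)^2}\le C\ln(1/h),
\end{equation}
and define
\begin{equation}
U^h=h\sum_{j=1}^{N-1}\int\dd x\,\wick{P(w_j)},\qquad
\Omega^h=\E_\phi\,e^{-U^h},\qquad K=T\ln^{n/2}(1/h)\ge2 .
\end{equation}
Since $\wick{P(w)}\ge-C\ln^{n/2}(1/h)$, we have $U^h\ge-CKL$. Since $\E\,U^h=0$, Jensen's inequality gives $\|\Omega^h\|\ge1$.

One consequence of H\"older's inequality will be used repeatedly. Let $\rho$ be a probability density with $\|\rho\|_2\le e^{CKL}$. For $p\ge2$, interpolation gives $\|\rho\|_{p/(p-1)}\le\|\rho\|_2^{2/p}$, and hence
\begin{equation}\label{holder}
\E[\rho\,|O|]\le e^{2CKL/p}\,\|O\|_p
\end{equation}
for every random variable $O$.

\subsection{Reflection Symmetry and the Interaction}

We first compare $\Omega^h$ with $\Omega_T$. Divide the ring into $J=2\lfloor L/2\rfloor$ equal arcs, whose length lies between 1 and 2. Write $X=U^h-U_T=\sum_{i=1}^JX_i$, where $X_i$ is the contribution of arc $i$. Each $X_i$ is a polynomial of degree at most $n$ in the field above that arc. Appendix \ref{app:wick} shows that
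\begin{equation}\label{L2}
\|X_i\|_2\le CT^{8/7}h^{2/7}.
\end{equation}

This is an estimate in the free measure, and we need one in the two interacting probability measures with weights
\begin{equation}
\nu_1\propto e^{-U_T-\Theta U_{T'}},\qquad\nu_2\propto e^{-U^h-\Theta U^h}.
\end{equation}
For observables of the upper half-cylinder, $\nu_1$ has the density $\rho_1=\Psi e^{-U_T}/\langle\Psi|\Omega_T\rangle$. The density of $\nu_2$ is $\rho_2=e^{-U^h-\Theta U^h}/\|\Omega^h\|^2$. By (\ref{apriori}) and the bounds on $U^h$, both satisfy $\|\rho\|_2\le e^{CKL}$, with $C$ independent of $T'$.

The free measure is reflection positive for spatial reflections through the endpoints of the arcs. The fields (\ref{filters}) are local in $x$, so each weight is a function of one half of the ring times its mirror image. Hence $\nu_1$ and $\nu_2$ are reflection positive too. The chessboard estimate \cite{FILS} then gives the first inequality in
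\begin{equation}
\langle|X_1|\rangle_\nu\le\Big\langle\prod_{i=1}^J|X_i|\Big\rangle_\nu^{1/J}
\le C\,\Big\|\prod_{i=1}^JX_i\Big\|_K^{1/J}
\le C\,\|X_1\|_{p_0K}\le CK^{n/2}\|X_1\|_2 .
\end{equation}
The second inequality is (\ref{holder}) with $p=K$, together with $L\le2J$. The last two are the Gaussian bounds (\ref{checker}) and (\ref{hyper}), in which $p_0$ is an absolute constant.

The interaction has cost only a power of $K$, which is logarithmic in $h$. Together with (\ref{L2}), this gives
\begin{equation}
|\langle X\rangle_\nu|\le CL\,T^{n/2+8/7}h^{2/7}\ln^{n^2/4}(1/h)\le CL\,T^{n/2+8/7}h^{1/4}.
\end{equation}
We choose $N$ so that $h$ lies between $c\epsilon^4T^{-2n-5}$ and half of that value, with $c$ small. Then $|\langle X\rangle_\nu|\le\epsilon L$ for both measures, and $N\le CT^{2n+6}\epsilon^{-4}$. Jensen's inequality now yields
\begin{equation}\label{step1}
\frac{\langle\Psi|\Omega^h\rangle}{\langle\Psi|\Omega_T\rangle}=\langle e^{-X}\rangle_{\nu_1}\ge e^{-\epsilon L},
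\qquad
\frac{\|\Omega_T\|^2}{\|\Omega^h\|^2}=\langle e^{X+\Theta X}\rangle_{\nu_2}\ge e^{-2\epsilon L}.
\end{equation}

\subsection{Closing the Network}

The state $\Omega^h$ is not yet a cPEPS, because the ideal chain ends in the true free vacuum. In $\psi$, the remaining steps $h_N,\dots,h_D$ replace the kernel $\omega$ acting on $v_N$ by
\begin{equation}
\omega'=\omega(1+\delta_k),\qquad\delta_k=\frac{2B}{1-B}\ge0,\qquad B=\prod_{j=N}^Da_j^2 .
\end{equation}
Put $p=K/\epsilon$ and $\Lambda_0=20pN^5/(\epsilon h^2)$. Since $F_\Lambda$ is nonincreasing, we may replace $\Lambda$ by $\max(\Lambda,\Lambda_0)$. We choose the remaining steps by part (a) of the Lemma, with $d=1$, $Y=\ln2\Lambda$ and $\lambda=\ln(8p\ln\Lambda)$. Then
\begin{equation}\label{delta}
\delta_k\le\frac{1}{2p\,\sqrt{\omega}\,\ln\Lambda}\qquad\text{for }|k|\le\Lambda .
\end{equation}

Let us count the fields. Both $p$ and $\Lambda_0$ are bounded by polynomials in $T/\epsilon$. The number of remaining steps is therefore at most $Y^2/4\pi^2+CY[\ln Y+\ln(T/\epsilon)]$. We have $Y\ln(T/\epsilon)\le Y\ln Y+T/\epsilon$. If $\Lambda$ was raised to $\Lambda_0$, the whole count is at most $CT/\epsilon$. Adding $N$ gives (\ref{Dbound}) in both cases.

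For each mode with $|k|>\Lambda$, we now rescale the argument of $\psi$ from $\phi_k$ to $\sqrt{\omega/\omega_D}\,\phi_k$. This is a unitary map from the $L^2$ space of the core's Gaussian measure on these modes to that of the free vacuum. It produces a vector $\tilde\psi$ in Fock space with the same reduced state as $\psi$ below $\Lambda$. Hence $F_\Lambda(\psi,\Psi)\ge F(\tilde\psi,\Psi)$. We claim that, up to normalization,
\begin{equation}\label{M}
\tilde\psi=\E_\phi\left[e^{-U^h}M\right],\qquad M=M_<M_>,\qquad
\|M\|_{2p},\ \|M^{-1}\|_{2p}\le e^{C\epsilon L}.
\end{equation}
Here $M_<$ and $M_>$ are independent positive variables, built from the modes below and above $\Lambda$ respectively.

For a mode with $|k|\le\Lambda$, the Gaussian weight of the cPEPS is that of the ideal chain times $\exp(-\frac12\delta_k\omega v_{N,k}^2)$. The variables $\eta_k=\sqrt{2\omega}\,v_{N,k}$ are independent and standard normal under $\E$. Up to a constant we may therefore take
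\begin{equation}
M_<=\exp\Big[-\frac14\sum_{|k|\le\Lambda}\delta_k(\eta_k^2-1)\Big].
\end{equation}
For $|t|\le1/4$ we have $\E\,e^{t(\eta^2-1)}\le e^{2t^2}$. Since $2p\delta_k\le1$, it follows from (\ref{delta}) that
\begin{equation}
\ln\|M_<^{\pm1}\|_{2p}\le\frac p4\sum_{|k|\le\Lambda}\delta_k^2\le\frac{CL}{p\ln\Lambda}\le C\epsilon L .
\end{equation}

For $|k|>\Lambda$ the two kernels are not close. However, the averaging in $w_j$ makes these fields nearly independent of both ends of the chain. Appendix \ref{app:high} uses this to construct $M_>$, with
\begin{equation}\label{Mhigh}
\ln\|M_>^{\pm1}\|_{2p}\le\frac{CpN^5L}{h^2\Lambda}\le C\epsilon L ,
\end{equation}
which completes (\ref{M}). The factor $M_>$ involves some additional independent Gaussian variables. We include them in $\E$, and take independent copies of them in $\Theta M$.

It remains to combine the estimates. By (\ref{apriori}) and (\ref{step1}), the density $\rho_3=\Psi e^{-U^h}/\langle\Psi|\Omega^h\rangle$ also satisfies $\|\rho_3\|_2\le e^{CKL}$. We apply (\ref{holder}) with $p=K/\epsilon$ and obtain
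\begin{equation}
\frac{\langle\Psi|\tilde\psi\rangle}{\langle\Psi|\Omega^h\rangle}=\E[\rho_3M]\ge\frac{1}{\E[\rho_3M^{-1}]}\ge e^{-C\epsilon L},
\qquad
\frac{\|\tilde\psi\|^2}{\|\Omega^h\|^2}=\E[\rho_2\,M\,\Theta M]\le e^{C\epsilon L}.
\end{equation}
Together with (\ref{step1}), this gives $F(\tilde\psi,\Psi)\ge e^{-C\epsilon L}F(\Omega_T,\Psi)$, and Theorem 1 is proved.

\section{Optimality}

A lower bound on $D$ has to restrict the potential, since with arbitrary potentials a single virtual field is already expressive enough to approximate any Fock state \cite{TC}. We bound only the average strength of the non-Gaussian part, and leave its form free.

\medskip\noindent\textbf{Theorem 2.}
\emph{Let $\psi$ be a cPEPS in $d=1$ with $\mathcal{A}=\mathcal{A}_0-\mathcal{U}$. Let $-\mathcal{A}_0$ be any real, positive definite quadratic form in the fields and their first derivatives that is independent of $L$ and invariant under translations and reflections. Suppose that $\mathcal{U}\ge0$ has mean at most $K_0$ in the norm network of $\mathcal{A}_0$. If $F_\Lambda(\psi,\Omega_{T'})\ge e^{-L}$ along a sequence $L\to\infty$, for any choices of $T'\in[2,\infty]$, then}
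\begin{equation}
D+1\ge\frac{1}{4\pi^2}\ln^2\frac{\Lambda}{C(K_0+1)}
\end{equation}
\emph{whenever the logarithm is at least one.}
\medskip

To prove this, we measure the amplitudes $\phi_k$ with $|k|\le\Lambda$. Let $\mathsf{p},\mathsf{p}_0,\mathsf{q},\mathsf{q}_0$ be their distributions in $\psi$, in its core, in $\Omega_{T'}$ and in $\Omega_0$. The factor $G$ that multiplies the core lies in $[0,1]$, and its mean is at least $e^{-K_0L}$ by Jensen's inequality. Hence $\mathsf{p}\le e^{2K_0L}\mathsf{p}_0$. Also $\int\mathsf{q}^2/\mathsf{q}_0\le\|\Psi\|_4^4\le e^{CL}$, by appendix \ref{app:standard}. H\"older's inequality with exponents $4,4,2$ gives
\begin{equation}
F_\Lambda\le\int\sqrt{\mathsf{p}\mathsf{q}}
\le e^{K_0L}\int\Big(\frac{\mathsf{q}^2}{\mathsf{q}_0}\Big)^{1/4}\mathsf{p}_0^{1/4}\,(\mathsf{p}_0\mathsf{q}_0)^{1/4}
\le e^{(K_0+C)L}\Big(\int\sqrt{\mathsf{p}_0\mathsf{q}_0}\Big)^{1/2}.
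\end{equation}
The last integral equals $\prod_{|k|\le\Lambda}(1-R^2)^{1/4}$, so $\sum_{|k|\le\Lambda}R^2\le C(K_0+1)L$. Letting $L\to\infty$ and using $\dd\omega\le\dd k$, we get $\int_1^\Lambda R^2\dd\omega\le C(K_0+1)$. Part (b) of the Lemma, with $\omega_1=C(K_0+1)$ and $Y=\ln(\Lambda/\omega_1)$, concludes the proof.

The states of Theorem 1 belong to this class. Adding a constant $CK$ makes their interaction density nonnegative. Their norm network is the doubled ideal chain multiplied by a decaying Gaussian factor, so the variance of $w_j$ in it is at most $\sigma$. Thus $K_0\le CK$, which does not depend on $\Lambda$. For any fixed $\epsilon<1$ and any sufficiently large fixed $K_0$, the least bond dimension in this class that achieves $\mathcal{F}_\Lambda\ge e^{-\epsilon}$ is therefore
\begin{equation}
D=\frac{1}{4\pi^2}\ln^2\frac{\Lambda}{m}+O\Big(\ln\frac\Lambda m\,\ln\ln\frac\Lambda m\Big),
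\end{equation}
where we have restored the mass. Within the class, a smaller leading coefficient would require $K_0$ to grow as a power of $\Lambda$.

\section{Discussion}

We have shown that cPEPS with polynomial potentials approximate the vacuum of every $P(\phi)_2$ theory, and we have determined the leading cost of resolving it up to a momentum $\Lambda$. The midpoint rule preserves the free vacuum exactly, so the interaction can be sampled on a time grid that need not resolve $1/\Lambda$. Reflection positivity keeps the resulting error proportional to the length of the system at any coupling.

The result has limitations. In the thermodynamic limit we have used a subsequence and the order of limits in (\ref{perlength}), and we have not shown that the two limits commute. The constant $D_\epsilon$ is explicit only in terms of $\bar r$. If $\bar r$ approaches its limit exponentially, as one expects in a massive phase, then (\ref{Dbound}) gives $D_\epsilon=O(\epsilon^{-4}\ln^{2n+6}(1/\epsilon))$, but we have not proved such decay. Corollary 1 concerns the exact ground state and is free of these qualifications. The powers of $T$ and $\epsilon$ have not been optimized, and we make no claim about the cost of contracting the network.

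The natural next case is $\phi^4$ theory in $2+1$ dimensions. The Gaussian construction and the chessboard estimate have counterparts there, but Wick ordering no longer renormalizes the interaction, and (\ref{L2}) fails. Whether a bond dimension polylogarithmic in $\Lambda$ still suffices remains open.

\appendix

\section{Standard Estimates}\label{app:standard}

We use two forms of Nelson's hypercontractivity \cite{Nelson,Simon}. The free semigroup $e^{-tH_0}$ is a contraction from $L^p$ to $L^{p'}$ when $p'-1\le e^{2t}(p-1)$. A polynomial $O$ of degree at most $n$ in a Gaussian field obeys
\begin{equation}\label{hyper}
\|O\|_p\le p^{n/2}\|O\|_2,\qquad p\ge2 .
\end{equation}

We also use the checkerboard estimate of \cite{GRS75}. Take cells that are either the full strips above our arcs, or rectangles with disjoint interiors and sides between 1 and 2. If $O_i$ depends only on the field in cell $i$, then
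\begin{equation}\label{checker}
\E\prod_i|O_i|\le\prod_i\|O_i\|_{p_0}
\end{equation}
with an absolute constant $p_0$. On the cylinder this can be seen as follows. By Theorem 1 of \cite{CDP}, (\ref{checker}) holds for jointly Gaussian vectors whose covariance is at most $p_0$ times its block-diagonal part, and it extends to fields by martingale convergence. Choose smooth cutoff functions $\chi_i$ that equal one near cell $i$ and have bounded gradients and bounded overlap. Then $\sum_i\|\chi_if\|_{H^1}^2\le p_0\|f\|_{H^1}^2$. By duality, $\|\sum_ig_i\|_{H^{-1}}^2\le p_0\sum_i\|g_i\|_{H^{-1}}^2$ for $g_i$ supported in cell $i$, which is the required covariance bound.

Nelson's stability bound \cite{Simon,GJ} states that the exponential of minus the interaction in one rectangle has finite moments of all orders. The moments are bounded uniformly in $L\ge2$. Indeed, Nelson's argument needs only (\ref{hyper}), a logarithmic lower bound on an approximating interaction and a power-law bound on its $L^2$ error, and $U^h$ supplies the last two uniformly. With (\ref{checker}) we obtain $\|e^{-U_t}\|_8\le e^{CtL}$ for $t\ge1$.

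Next, H\"older's inequality and $\|e^{-2H_0}\|_{7/4\to7}\le1$ give
\begin{equation}
|\langle f|e^{-2H}|g\rangle|\le\|e^{-U_2}\|_8\,
\big\langle|f|^{8/7}\big|e^{-2H_0}\big||g|^{8/7}\big\rangle^{7/8}
\le e^{CL}\|f\|_{4/3}\|g\|_2 .
\end{equation}
Thus $\|e^{-2H}\|_{2\to4}\le e^{CL}$. The function $\mathcal{Z}$ is log-convex, $\mathcal{Z}(0)=1$, and $\mathcal{Z}\ge1$ by Jensen's inequality. So $\mathcal{Z}$ is nondecreasing and $E_0\le0$. For $t\ge2$ it follows that
\begin{equation}
\|\Omega_t\|_4\le e^{CL}\|\Omega_{t-2}\|_2\le e^{CL}\|\Omega_t\|_2 ,
\end{equation}
and in the same way $\|\Omega\|_4\le e^{CL}$. Interpolation gives $\sqrt z=\|\Omega\|_1\ge\|\Omega\|_4^{-2}\ge e^{-CL}$. Finally, (\ref{Z}) shows that for $T'\ge T$
\begin{equation}
\langle\Psi|\Omega_T\rangle=\sqrt z\,e^{-TE_0}e^{r(T+T')-\frac12r(2T')}\ge\sqrt z .
\end{equation}
This proves (\ref{apriori}).

\section{Choice of the Steps}\label{app:steps}

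Let $f(s)=\ln\coth(|s|/2)$, whose integral over the real line is $\pi^2/2$. If $\omega=e^s$ and $h_j=2e^{-s_j}$, then $-\ln a_j^2=2f(s-s_j)$.

For part (a), let $A=\ln(Y+\lambda)+C_0$ with a large constant $C_0$. Define $\tilde f=\min(f,A)$ on $[-A,A]$, and $\tilde f=0$ elsewhere. This function is even, its total variation is $2A$, and its integral is at least $\pi^2/2-Ce^{-A}$. On $[-A,Y+A]$ consider the positive, affine density
\begin{equation}
\varrho(s)=\frac{1}{\pi^2}\Big[\frac{d}{2}\,s+\lambda+(5+d)A\Big].
\end{equation}
We place the points $s_j$ where its primitive, counted from $-A$, takes positive integer values. Their counting function differs from the primitive by at most one. For $0\le s\le Y$, integration by parts and the evenness of $\tilde f$ give
\begin{equation}
-\ln\prod_ja_j^2\ge2\sum_j\tilde f(s-s_j)\ge2\varrho(s)\!\int\!\tilde f-4A
\ge\pi^2\varrho(s)-5A\ge\frac d2\,s+\lambda .
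\end{equation}
The third inequality holds because $C\varrho(s)e^{-A}\le A$ when $C_0$ is large. The number of points is at most
\begin{equation}
\int\varrho=\frac{Y+2A}{\pi^2}\Big[\frac{dY}{4}+\lambda+(5+d)A\Big]
\le\frac{dY^2}{4\pi^2}+C(Y+\lambda)(\lambda+\ln Y).
\end{equation}

For part (b), write $\omega_D=\mathcal{P}(\omega^2)/\mathcal{Q}(\omega^2)$. Then $R=\Pi(\omega)/\Pi(-\omega)$, where $\Pi(\omega)=\mathcal{P}(\omega^2)-\omega\mathcal{Q}(\omega^2)$ has degree at most $2D+2$. Each zero $y\neq0$ of $\Pi$ contributes to $|R|$ a factor
\begin{equation}
\frac{|\omega-y|}{|\omega+y|}\ge\frac{\big|\omega-|y|\big|}{\omega+|y|}=e^{-f(\ln\omega-\ln|y|)},
\end{equation}
and a zero at the origin contributes the factor one. With $\omega=\omega_1e^s$ we therefore have $\int_0^Y\ln R^2\,\dd s\ge-2\pi^2(D+1)$, which is Newman's inequality \cite{Newman}. The hypothesis reads $\int_0^YR^2e^{sd}\,\dd s\le1$. Since $Y\ge1$, Jensen's inequality gives $\int_0^Y(\ln R^2+sd)\,\dd s\le0$. Hence $dY^2/2\le2\pi^2(D+1)$.

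\section{Convergence of the Wick Powers}\label{app:wick}

Fix $1\le j\le N-1$ and $(j-1)h<\tau\le jh$. Let $g_1=e^{i\xi\tau}$ and $g_2=e^{ij\theta}\cos^2(\theta/2)$, so that $\Phi[g_1]=\Phi(\cdot,\tau)$ and $\Phi[g_2]=w_j$. We have $|\theta-h\xi|\le|h\xi|^3/12$, $jh\le T$ and $\cos^2(\theta/2)=(1+h^2\xi^2/4)^{-1}$. With $b=(Th^2)^{1/3}\ge h$, these give
\begin{equation}
|g_1-g_2|\le\min\Big(2,\ \frac{Th^2|\xi|^3}{12}+h|\xi|+\frac{h^2\xi^2}{4}\Big)
\le2\min(1,b|\xi|)\le2(b|\xi|)^{6/7}.
\end{equation}

Write $\langle\xi\rangle=\sqrt{1+\xi^2}$. The covariances of the two fields at separation $x$ are
\begin{equation}
\mathcal{C}_{ii'}(x)=\int\frac{\dd\xi}{2\pi}\,g_i\bar g_{i'}\,\mathcal{G}_\xi(x),
\qquad
\mathcal{G}_\xi(x)=\sum_{l\in\mathbb{Z}}\frac{e^{-\langle\xi\rangle|x+lL|}}{2\langle\xi\rangle}
\le\frac{Ce^{-\langle\xi\rangle|x|}}{\langle\xi\rangle},
\end{equation}
where the inequality holds for $|x|\le L/2$. Since $|g_i|\le1$, two points in the same arc satisfy
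\begin{equation}
|\mathcal{C}_{ii'}|\le\mathcal{C}_{11}\le C\big(1+\big|\ln|x|\big|\big),\qquad
|\mathcal{C}_{ii'}-\mathcal{C}_{11}|\le Cb^{6/7}\!\int\dd\xi\,|\xi|^{-1/7}e^{-|\xi x|}=C\Big(\frac{b}{|x|}\Big)^{6/7}.
\end{equation}
The singularity $|x|^{-6/7}$ is integrable against any power of the logarithm. For $1\le l\le n$, Wick's theorem therefore gives
\begin{equation}
\Big\|\int_{\rm arc}\dd x\,\big(\wick{\Phi[g_1]^l}-\wick{\Phi[g_2]^l}\big)\Big\|_2^2
=l!\iint_{\rm arc}\big(\mathcal{C}_{11}^l-2\mathcal{C}_{12}^l+\mathcal{C}_{22}^l\big)\le Cb^{6/7}.
\end{equation}
Summing over the monomials of $P$ and integrating over $0<\tau\le T$ with the triangle inequality, we find $\|X_i\|_2\le CTb^{3/7}$. This is (\ref{L2}).

\section{The High Momenta}\label{app:high}

Fix a mode with $|k|>\Lambda\ge\Lambda_0$, so that $h\omega\ge2$. The core and the ideal chain differ only by a function of $v_N$. Given the endpoints $(v_0,v_N)$, the vector $w=(w_1,\dots,w_{N-1})$ therefore has the same law in both. It can be written as
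\begin{equation}
w=\beta+\zeta,\qquad\beta=\Gamma\Sigma^{-1}(v_0,v_N)^{T}.
\end{equation}
Here $\Sigma$ is the covariance of the endpoints in the ideal chain, and $\Gamma$ is the covariance of $w$ with them. The vector $\zeta$ is a centered Gaussian with covariance $Q$, independent of the endpoints. We bound these three matrices in turn.

With both endpoints pinned, the chain is diagonalized by sine modes with angles $\vartheta=\pi l/N$, $1\le l\le N-1$. The inverse variance of such a mode is $\frac4h\sin^2\frac\vartheta2+h\omega^2\cos^2\frac\vartheta2\le h\omega^2$. Passing from $v$ to $w$ multiplies the mode by $\cos^2\frac\vartheta2\ge N^{-2}$. Hence $Q\ge(N^4h\omega^2)^{-1}$.

The smaller eigenvalue of $\Sigma$ is $(1-|a|^N)/2\omega$. Since $1-|a|=4/(2+h\omega)\ge2/h\omega$, we get $\Sigma\ge(h\omega^2)^{-1}$.

Each entry of $\Gamma$ has the form $a^l(1+a)^2/8\omega$ with $l\ge0$. Since $1+a\le4/h\omega$, its modulus is at most $2/(h^2\omega^3)$. There are fewer than $2N$ entries. With the notation $|\beta|_Q^2=\beta^TQ^{-1}\beta$, the three bounds give
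\begin{equation}
\E|\beta|_Q^2=\mathrm{Tr}\big(Q^{-1}\Gamma\Sigma^{-1}\Gamma^T\big)\le\frac{8N^5}{h^2\omega^2}.
\end{equation}

In $\tilde\psi$ the first endpoint is $v_0'=\sqrt{\omega/\omega_D}\,\phi_k$. The second, $v_N'$, is drawn from the core's conditional law given $v_0'$, using a new independent Gaussian variable. The pair $(v_0',v_N')$ is then distributed as in the norm network. That network is the doubled ideal chain multiplied by $\exp[-\frac12(\omega'-\omega)(v_N^2+\Theta v_N^2)]$. Because $\omega'\ge\omega$, the covariance of the pair is at most $\Sigma$. The corresponding mean $\beta'$ of $w$ thus obeys the same bound as $\beta$, and $\Delta_k=\beta'-\beta$ satisfies
\begin{equation}\label{Delta}
\E|\Delta_k|_Q^2\le\frac{32N^5}{h^2\omega^2}.
\end{equation}

The right-hand side is summable over $k$, and $\Delta$ is independent of $\zeta$. By the Cameron--Martin formula, replacing $\beta+\zeta$ by $\beta'+\zeta$ in $e^{-U^h}$ is equivalent to inserting the factor
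\begin{equation}
M_>=\exp\sum_{|k|>\Lambda}\Big(\Delta_k^TQ^{-1}\zeta_k-\frac12|\Delta_k|_Q^2\Big)
\end{equation}
under $\E_\phi$. Integrating over $\zeta$ first, we find for $t=\pm2p$
\begin{equation}
\E\,M_>^t=\prod_k\E\,e^{\frac12t(t-1)|\Delta_k|_Q^2}\le\prod_k\E\,e^{3p^2|\Delta_k|_Q^2}.
\end{equation}
A nonnegative quadratic form $O$ in centered Gaussian variables satisfies $\E e^{O}\le e^{2\E O}$ when $\E O\le1/4$, as one sees by diagonalizing it. This condition holds for each $k$, by (\ref{Delta}) and $\Lambda\ge\Lambda_0$. Finally, $\sum_{|k|>\Lambda}\omega^{-2}\le CL/\Lambda$. Hence $\ln\E M_>^t\le Cp^2N^5L/(h^2\Lambda)$, which is (\ref{Mhigh}).

\end{document}
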